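# Crossed product entropy for nested subregions and an exact generalized second law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular crossed product assigns a type II algebra, and hence a von Neumann entropy, to any subregion of a quantum field theory. The algebras of nested regions are not nested, and their entropies have been known to obey the generalized second law only up to semiclassical errors. We show that the law holds exactly whenever the distribution of the adjoined charge is the convolution of $1/(\pi\cosh x)$ with a probability measure. This applies to every inclusion of von Neumann algebras, every normal state of the fields, and all Rényi entropies of order at most 2. The proof rests on an exact formula for the crossed product entropy as an integral of Uhlmann fidelities. Conversely, if $e^{|X|}$ has finite expectation for the charge $X$, the law is violated for every half-sided modular inclusion. In particular it fails for Gaussians of any width $w$, though by at most $e^{-w^2/2}$ up to a prefactor. For the wavefunctions $\operatorname{sech}(\epsilon X)$ it holds if and only if $\epsilon\le 1/2$. This answers a question of Faulkner and Speranza.

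## 1 Introduction

A quantum field theory associates a von Neumann algebra $\mathfrak A(\mathcal O)$ to each spacetime region, with smaller regions receiving smaller algebras [1]. These algebras are of type III$_1$ and carry no entropy. Their crossed products by the modular group are of type II$_\infty$ [2], and Witten and collaborators showed that the resulting von Neumann entropy reproduces the generalized entropy of black hole and cosmological horizons [3, 4]. Ali Ahmad and Jefferson [5] observed that the construction applies to any region in any theory, with or without gravity. They proposed to regard

$$\mathcal O\to\mathfrak A(\mathcal O)\to\widehat{\mathfrak A}(\mathcal O)\tag{1.1}$$

as a refinement of the net of observables; see [6, 7] for gravitational versions. If the fields are in the reference state $\psi$ and the adjoined charge $X$ has probability density $g$, the entropy is [3, 5]

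$$S_0(g)=\int dx\,g(x)\big(x-\ln g(x)\big).\tag{1.2}$$

For a general state $\varphi$ of the fields we denote the entropy by $S_g(\mathfrak A)$. When $g$ is slowly varying, it is approximately $S_0(g)-S(\varphi\|\psi)$ [4, 6].

A net should also let us compare different regions. For an inclusion $\mathfrak B\subset\mathfrak A$, the approximate formula and monotonicity of relative entropy suggest that

$$S_g(\mathfrak B)\ \ge\ S_g(\mathfrak A).\tag{1.3}$$

When $\mathfrak A$ and $\mathfrak B$ describe the exteriors of an earlier and a later cut of a horizon, this is the generalized second law [8–10]. However, $\widehat{\mathfrak B}$ is not a subalgebra of $\widehat{\mathfrak A}$, so no standard inequality applies to the exact entropies. Faulkner and Speranza [9] computed the corrections to the approximate formula and left open whether (1.3) survives them.

In this paper we show that the answer depends on $g$. By a *profile* we mean a bounded probability density with finite first moment. We call a profile *admissible* if

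$$g=k*\mu,\qquad k(x)=\frac1{\pi\cosh x},\tag{1.4}$$

for some probability measure $\mu$. Our results are as follows.

**(I)** *If $g$ is admissible, then (1.3) holds for every inclusion of von Neumann algebras, every faithful normal reference state $\psi$, and every normal state $\varphi$. It also holds for the Rényi entropies of order $0<\alpha\le2$.*

**(II)** *If $\int e^{|x|}g(x)\,dx<\infty$, then every non-trivial half-sided modular inclusion admits a state with $\frac12\psi\le\varphi\le\frac32\psi$ that violates (1.3).*

**(III)** *If a profile $g$ satisfies $\frac12\|g-g_0\|_1\le\delta$ for some admissible $g_0$, then for every inclusion and state*

$$S_g(\mathfrak B)-S_g(\mathfrak A)\ \ge\ -2\delta\,S(\varphi\|\psi)-2\big[(1+\delta)\ln(1+\delta)-\delta\ln\delta\big].\tag{1.5}$$

The exponent in (II) is optimal, since $\int e^{c|x|}k(x)\,dx<\infty$ for all $c<1$.

The paper is organized as follows. Section 2 reviews the crossed product and its density matrices. In section 3 we express the entropy through fidelities and prove (I). Section 4 proves (II) and (III), and section 5 discusses what remains open. A determinant identity is proved in appendix A.

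**Relation to earlier work.** The closest results are those of [9] and of Kudler-Flam, Leutheusser, Rahman, Satishchandran and Speranza [11]. They show that the correction to the approximate formula is non-negative, and that it is at most $2\epsilon\,(S(\varphi\|\psi)+2)$ for $g=\frac\epsilon2\operatorname{sech}^2(\epsilon x)$. This gives (1.3) up to an error of that size. We remove the error for $\epsilon\le\frac12$ and show that it cannot be removed for $\epsilon>\frac12$.

Other second laws beyond the semiclassical limit concern different constructions. Kirklin [12] adds reference frames that locate the cuts, and obtains an inequality with an extra free energy term. Chandrasekaran and Flanagan [13] use a different family of horizon algebras, and deduce monotonicity from their nesting. Lin and Mondal [14] evolve the state on one fixed crossed product. We keep the algebras (1.1) and the inequality (1.3) unmodified. Our strategy of writing an entropy as an integral of simpler monotone quantities is in the spirit of Frenkel's formula for relative entropy [15].

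## 2 The crossed product and its density matrices

The material in this section is known. Let $\mathfrak A$ be a von Neumann algebra with a faithful normal state $\psi$, represented by a cyclic and separating vector $\Psi\in\mathcal H$. Write $T=-\ln\Delta$ for the modular Hamiltonian and $\sigma_t(a)=\Delta^{it}a\Delta^{-it}$ for the modular flow. Let $X$ and $p$ act on $L^2(\mathbb R)$ with $[X,p]=i$.

The crossed product is generated by $\mathfrak A$ and bounded functions of $T+X$. Its elements are operator-valued functions of $X$, and the trace of a positive element is $\operatorname{Tr}\hat a=\int dx\,e^x\langle\Psi|\hat a(x)|\Psi\rangle$ [3]. Conjugating by $e^{-ipT}$ gives the presentation used in [9, 11], which we adopt:

$$\widehat{\mathfrak A}=\{\sigma_p(a),\ e^{itX}\ :\ a\in\mathfrak A,\ t\in\mathbb R\}''\ \subset\ \mathfrak A\otimes\mathcal B(L^2(\mathbb R)).\tag{2.1}$$

Since $T\Psi=0$, for $b\in\mathfrak A$ and functions $\phi_1,\phi_2\ge0$ we have

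$$\operatorname{Tr}\big[\phi_1(X)^{1/2}\sigma_p(b)^*\phi_2(X)\sigma_p(b)\phi_1(X)^{1/2}\big]=\int dx\,e^x\phi_1(x)\,\langle b\Psi|\phi_2(x+T)|b\Psi\rangle .\tag{2.2}$$

For a subalgebra $\mathfrak B\subset\mathfrak A$ we repeat the construction with the modular flow $\sigma^{\mathfrak B}$ of $\psi|_{\mathfrak B}$. The two traces agree on functions of $X$. As in [9], this fixes the relative additive constant in the two entropies.

The two crossed products are generally not nested. The dual action $\theta_r=\operatorname{Ad}e^{irp}$ shifts $X$ to $X+r$, and its fixed points in $\widehat{\mathfrak A}$ are the elements $\sigma_p(a)$. Hence $\widehat{\mathfrak B}\subset\widehat{\mathfrak A}$ would force $\sigma^{\mathfrak B}=\sigma|_{\mathfrak B}$. If $\Psi$ is cyclic for $\mathfrak B$, as it is for local algebras in the vacuum, Takesaki's theorem [16] then gives $\mathfrak B=\mathfrak A$.

To describe density matrices we use Haagerup's theory [17]. All unbounded operators affiliated with $\widehat{\mathfrak A}$ that we add or multiply are measurable with respect to the trace, and such operators form a $*$-algebra. We need two facts.

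* Let $L^1$ be the space of measurable $Z$ with $\theta_r(Z)=e^{-r}Z$. There is a linear order isomorphism $\omega\mapsto h_\omega$ from normal functionals on $\mathfrak A$ onto $L^1$. For $\omega\ge0$ it is characterized by $\operatorname{Tr}(h_\omega^{1/2}\hat a\,h_\omega^{1/2})=\omega(a)$ whenever $\hat a\ge0$ and $\int dr\,\theta_r(\hat a)=\sigma_p(a)$. In particular $h:=h_\psi=e^{-X}$.
* With the norm $\|h_\omega\|_1:=\|\omega\|$, every $Z\in L^1$ satisfies

$$\operatorname{Tr}1_{(t,\infty)}(|Z|)=\|Z\|_1/t,\qquad t>0.\tag{2.3}$$

Given a profile $g$, put $f=\sqrt g$. (A phase in $f$ is a unitary in $\widehat{\mathfrak A}$ and does not change any entropy.) For a normal state $\varphi$, let $\widehat\varphi$ be the restriction of $\varphi\otimes\langle f|\cdot|f\rangle$ to $\widehat{\mathfrak A}$. Its density matrix is [6, 9]

$$\rho_\varphi=f(X)\,h_\varphi\,f(X),\qquad\text{so that}\qquad\rho_\psi=e^{-X}g(X).\tag{2.4}$$

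To check this, compare the normal maps $\hat a\mapsto\sigma_p(\langle f|\hat a|f\rangle)$ and $\hat a\mapsto\int dr\,\theta_r(f(X)\hat af(X))$. Both send $\sigma_p(a)e^{itX}$ to $\int du\,\overline{\tilde f(u)}\tilde f(u-t)\,\sigma_{p+u}(a)$, where $\tilde f$ is the unitary Fourier transform, so they coincide.

The operators $Z^*Z$ and $ZZ^*$ have the same spectral distribution away from zero. In any entropy we may therefore replace $\rho_\varphi$ by

$$\varrho(g)=h_\varphi^{1/2}\,g(X)\,h_\varphi^{1/2}.\tag{2.5}$$

This is linear in $g$, and $\operatorname{Tr}\varrho(g)=\int g$ for every bounded integrable $g\ge0$.

Finally, define $S_g(\mathfrak A)=-\operatorname{Tr}\rho_\varphi\ln\rho_\varphi$. For any profile, $\widehat\varphi(|\ln\rho_\psi|)=\int g\,|x-\ln g|$ is finite. The positive part of $-\rho_\varphi\ln\rho_\varphi$ then has finite trace, as one sees by integrating $x(-\ln x)_+\le y+x|\ln y|$ against the joint spectral measure $\operatorname{Tr}[E_{\rho_\varphi}(dx)E_{\rho_\psi}(dy)]$. Thus $S_g(\mathfrak A)\in[-\infty,\infty)$ is well defined, and

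$$S_g(\mathfrak A)=S_0(g)-D_g(\mathfrak A),\qquad 0\le D_g(\mathfrak A):=S(\widehat\varphi\|\widehat\psi)\le S(\varphi\|\psi).\tag{2.6}$$

The upper bound is monotonicity of relative entropy [18] under restriction of the two product states [9, 11].

## 3 Generalized entropy of nested subregions

The obstacle to computing $S_g$ is the logarithm of the non-commuting product (2.4). We avoid it by working with

$$\ell(A)=\operatorname{Tr}\ln(1+A),\qquad A\ge0 .$$

This functional is increasing and satisfies $\ell(Z^*Z)=\ell(ZZ^*)$. It is the logarithm of a determinant, and we show in appendix A that

$$\ell(A+B)=\ell(A)+\ell\big((1+A)^{-1/2}B(1+A)^{-1/2}\big)\le\ell(A)+\ell(B)\tag{3.1}$$

whenever $\ell(A)$ and $\ell(B)$ are finite.

The function $s\mapsto\ell(s\rho_\varphi)$ determines the entropy. Frullani's formula applied to $\ln(1+s)/s$ gives

$$-x\ln x=\int_0^\infty\frac{ds}{s^2}\big[\ln(1+sx)-x\ln(1+s)\big].$$

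The integrand is non-negative for $x\le1$ and non-positive for $x\ge1$. We may therefore exchange the trace and the integral on each part of the spectrum, and the first part contributes a finite amount. Hence

$$S_g(\mathfrak A)=\int_0^\infty\frac{ds}{s^2}\big[\ell(s\rho_\varphi)-\ln(1+s)\big].\tag{3.2}$$

The same functional also computes a quantity of the original algebra. Let $F(\omega_1,\omega_2)$ be Uhlmann's fidelity of two positive normal functionals, that is, the largest overlap between vectors representing them [19]. In Haagerup's standard form $\omega_i$ is represented by $h_{\omega_i}^{1/2}$ and the commutant acts by right multiplication. Thus $F(\omega_1,\omega_2)=\|Z\|_1$ with $Z=h_{\omega_1}^{1/2}h_{\omega_2}^{1/2}\in L^1$. By (2.3),

$$\ell\big(h_{\omega_2}^{1/2}h_{\omega_1}h_{\omega_2}^{1/2}\big)=\int_0^\infty dt\,\frac{2t}{1+t^2}\,\frac{\|Z\|_1}{t}=\pi F(\omega_1,\omega_2).\tag{3.3}$$

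Fidelity can only increase under restriction to a subalgebra. This is immediate from Alberti's formula [20],

$$F(\omega_1,\omega_2)=\tfrac12\inf\big\{\omega_1(a)+\omega_2(a^{-1})\ :\ a\in\mathfrak A\text{ positive and invertible}\big\}.\tag{3.4}$$

It remains to connect (3.2) with (3.3).

### 3.1 The hyperbolic secant profile

Take $g=k$, so that $g(X)=\frac2\pi h(1+h^2)^{-1}$, and set $r=2s/\pi$. Using in turn (2.5), the symmetry $\ell(Z^*Z)=\ell(ZZ^*)$, (3.1) and (3.3), we find

$$\begin{aligned}
\ell(s\rho_\varphi)&=\ell\big(r\,h_\varphi^{1/2}\,h(1+h^2)^{-1}\,h_\varphi^{1/2}\big)\\
&=\ell\big((1+h^2)^{-1/2}\;r\,h^{1/2}h_\varphi h^{1/2}\;(1+h^2)^{-1/2}\big)\\
&=\ell\big(h^{1/2}(h+rh_\varphi)h^{1/2}\big)-\ell(h^2)\\
&=\pi\big[F(\psi+r\varphi,\psi)-1\big].
\end{aligned}\tag{3.5}$$

The finiteness required in (3.1) follows from (3.3). As a check, for $\varphi=\psi$ the left side is $\int_0^\infty dt\,\ln\big(1+\frac r{1+t^2}\big)=\pi(\sqrt{1+r}-1)$, which agrees with the right side.

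Inserting (3.5) into (3.2) and subtracting the case $\varphi=\psi$ gives

$$\boxed{\ S_k(\mathfrak A)=S_0(k)-2\int_0^\infty\frac{dr}{r^2}\Big[\sqrt{1+r}-F(\psi+r\varphi,\psi)\Big].\ }\tag{3.6}$$

This extends (1.2) to every normal state, with no approximation. The modular Hamiltonian has dropped out. The region enters only through the fidelity, so (1.3) follows for $g=k$.

### 3.2 Admissible profiles

Now let $g=k*\mu$. Suppose first that $\mu=\sum_{j=1}^nm_j\delta_{y_j}$. Introduce the $n\times n$ matrix $\Lambda=\operatorname{diag}(e^{y_j})$ and the projection $Q$ onto the unit vector $(\sqrt{m_j})_j$. We identify matrices with functionals on $M_n$ using the matrix trace $\operatorname{tr}$.

The crossed product of $\mathfrak A\otimes M_n$ by the modular group of $\psi\otimes\operatorname{tr}$ is $\widehat{\mathfrak A}\otimes M_n$, with trace $\operatorname{Tr}\otimes\operatorname{tr}$. The functionals $\psi\otimes\Lambda$ and $\varphi\otimes Q$ correspond to the operators

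$$\Sigma=h\otimes\Lambda,\qquad W=h_\varphi\otimes Q .$$

Since $k(X-y)=\frac2\pi e^yh(1+e^{2y}h^2)^{-1}$ and $Q\operatorname{diag}(d_j)\,Q=(\sum_jm_jd_j)\,Q$, we have

$$r\,W^{1/2}\,\Sigma(1+\Sigma^2)^{-1}\,W^{1/2}=s\,\varrho(g)\otimes Q .$$

The steps in (3.5) now apply with $(\Sigma,W)$ in place of $(h,h_\varphi)$, and give

$$\ell(s\rho_\varphi)=\pi\Big[F\big(\psi\otimes\Lambda+r\,\varphi\otimes Q,\ \psi\otimes\Lambda\big)-\operatorname{tr}\Lambda\Big].\tag{3.7}$$

The same formula holds for $\mathfrak B$, with both functionals restricted to $\mathfrak B\otimes M_n$. By (3.4),

$$\ell(s\rho^{\mathfrak B}_\varphi)\ \ge\ \ell(s\rho^{\mathfrak A}_\varphi)\qquad\text{for all }s>0.\tag{3.8}$$

For general $\mu$, choose finitely supported probability measures $\mu_i$ converging weakly to $\mu$. Then $g_i=k*\mu_i$ converges to $g$ pointwise, and hence in $L^1(\mathbb R)$ by Scheffé's lemma. We have $\varrho(g)\le\varrho(g_i)+\varrho(|g-g_i|)$, and likewise with $g$ and $g_i$ exchanged. Together with (3.1) and $\ell(B)\le\operatorname{Tr}B$, this gives

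$$\big|\ell(s\varrho(g))-\ell(s\varrho(g_i))\big|\le s\,\|g-g_i\|_1$$

for either algebra. Thus (3.8) holds for every admissible profile, and (3.2) yields (1.3).

For the Rényi entropies $\frac1{1-\alpha}\ln\operatorname{Tr}\rho_\varphi^\alpha$, rescaling $s$ shows that there are constants $c_\alpha>0$ with

$$\operatorname{Tr}\rho_\varphi^\alpha=c_\alpha\int_0^\infty\frac{ds}{s^{1+\alpha}}\times\begin{cases}\ell(s\rho_\varphi),&0<\alpha<1,\\ s-\ell(s\rho_\varphi),&1<\alpha<2.\end{cases}$$

Monotone convergence also gives $\operatorname{Tr}\rho_\varphi^2=\lim_{s\downarrow0}2s^{-2}[s-\ell(s\rho_\varphi)]$. In each case (3.8) implies that the Rényi entropy of $\mathfrak B$ is at least that of $\mathfrak A$. This completes the proof of (I).

Faulkner and Speranza noted that exact monotonicity would imply an improved data-processing inequality [9]. Suppose the relative entropy is finite, and let $C_g=S(\varphi\|\psi)-D_g$ be the correction to the semiclassical entropy. For admissible $g$ we have shown that

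$$S(\varphi\|\psi)-S(\varphi|_{\mathfrak B}\|\psi|_{\mathfrak B})\ \ge\ C_g(\mathfrak A)-C_g(\mathfrak B).\tag{3.9}$$

### 3.3 Examples

Admissibility is easy to test. The Fourier transform of $k$ is $\int e^{iux}k(x)\,dx=1/\cosh(\pi u/2)$. Suppose $g$ is analytic near the strip $|\operatorname{Im}z|\le\pi/2$ and decays exponentially there. Shifting the contour in its Fourier transform shows that $g=k*\mu$ for the real density

$$\mu(x)=\operatorname{Re}\,g(x+i\pi/2).\tag{3.10}$$

Such a profile is admissible precisely when (3.10) is non-negative.

Consider the profiles $g=\frac\epsilon2\operatorname{sech}^2(\epsilon x)$ of [11], with $\epsilon\le\frac12$. Setting $\beta=\pi\epsilon/2$, the number $\cosh(\epsilon x+i\beta)=\cosh\epsilon x\cos\beta+i\sinh\epsilon x\sin\beta$ has argument at most $\beta\le\pi/4$ in absolute value. Its inverse square therefore has non-negative real part, and $g$ is admissible. The second law thus holds exactly from the semiclassical limit $\epsilon\to0$ down to a width of order one.

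No property of the regions other than their inclusion was used. By the Reeh–Schlieder theorem, the vacuum is faithful on any region whose spacelike complement has non-empty interior. Hence (I) covers nested Rindler wedges and cuts of a Killing horizon. It also covers nested balls in massive or interacting theories and unions of disjoint regions, where the modular flow is non-geometric and generally unknown.

## 4 Violations of the second law

### 4.1 Rapidly decaying profiles

Two cuts of a horizon are related by a half-sided translation [9]. This is a unitary group $U(c)=e^{icP}$ with $P\ge0$, $P\ne0$, $U(c)\Psi=\Psi$, and $U(c)\mathfrak AU(-c)\subset\mathfrak A$ for $c\ge0$. The later algebra is $\mathfrak B=U(1)\mathfrak AU(-1)$, and every non-trivial half-sided modular inclusion has this form [21]. Borchers' theorem [22] states that $\Delta^{it}U(c)\Delta^{-it}=U(e^{-2\pi t}c)$. It follows that

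$$\Delta_{\mathfrak B}^{it}=U(1)\Delta^{it}U(-1)=\Delta^{it}\,U(e^{2\pi t}-1).\tag{4.1}$$

Assume $\int e^{|x|}g<\infty$. The idea is that such a profile hides perturbations of high modular frequency, while a perturbation can have high frequency for $\mathfrak A$ and low frequency for $\mathfrak B$.

Let $\chi(\nu)=\int dx\,f(x)f(x+\nu)$. This function is even, continuous and non-negative, with $\chi(0)=1$. The quantity $e^{\nu/2}\chi(\nu)$ is the overlap of $e^{-x/2}f$ with a translate of $e^{x/2}f$, and both functions are square integrable. Therefore

$$\varepsilon_R:=\sup_{|\nu|\ge R}e^{|\nu|/2}\chi(\nu)\to0\qquad(R\to\infty).\tag{4.2}$$

*The observable.* Let $E$ be the projection onto $(\ker P)^\perp$. It commutes with $T$ and $T_{\mathfrak B}$. By Borchers' relation and the Stone–von Neumann theorem, $E\mathcal H\cong L^2(\mathbb R)\otimes\mathcal K$, with $\ln P$ acting as position and $T$ as a multiple of momentum. This has two consequences.

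First, $T_{\mathfrak B}=U(1)TU(-1)$ has spectrum $\mathbb R$ on $E\mathcal H$, so $E\chi(T_{\mathfrak B})\neq0$. Since $\mathfrak B\Psi$ is dense and $E\Psi=0$, there is a self-adjoint $a\in\mathfrak B$ with

$$\psi(a)=0,\qquad\psi(a^2)=1,\qquad\kappa:=\|E\chi(T_{\mathfrak B})a\Psi\|^2>0 .$$

Put $\bar a=\int du\,|\tilde f(u)|^2\sigma^{\mathfrak B}_u(a)$, so that $\bar a\Psi=\chi(T_{\mathfrak B})a\Psi$. Fix $R>0$ with $\varepsilon_R<\kappa/4$.

Second, $1_{[-R,R]}(T)U(c)\xi\to0$ in norm as $c\to\infty$, for every $\xi\in E\mathcal H$. It suffices to check this for product vectors with compact support in $\ln P$. For these, $U(c)\xi\to0$ weakly by the Riemann–Lebesgue lemma, and the product of a position cutoff and a momentum cutoff is compact on $L^2(\mathbb R)$.

Apply this to $\xi=E\bar a\Psi$ and use (4.1). For sufficiently large $t$, the self-adjoint element $y=\sigma^{\mathfrak B}_t(\bar a)$ then satisfies $m(\{|\nu|>R\})>\kappa/2$, where $m$ is the spectral measure of $T$ in the vector $y\Psi$. Fix such a $t$.

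*The state.* Choose an even, smooth function $0\le\vartheta\le1$ with compact support in $\{|\nu|>R\}$ and $\int\vartheta\,dm>\kappa/2$. Let $\gamma(\nu)=e^{|\nu|/2}\vartheta(\nu)$. Smearing $\sigma_u(y)$ with the Fourier transform of $\gamma$, which is real and integrable, gives a self-adjoint $b\in\mathfrak A$ with $b\Psi=\gamma(T)y\Psi$ and $\psi(b)=0$.

For $|\lambda|\,\|b\|\le\frac12$, let $\varphi$ be the state given by the vector $(1+\lambda JbJ)^{1/2}\Psi$, where $J$ is the modular conjugation of $\mathfrak A$. Then $\frac12\psi\le\varphi\le\frac32\psi$. Since $JbJ\Psi=\Delta^{1/2}b\Psi$ and $\psi(y)=0$,

$$\varphi(y)=\lambda M,\qquad M:=\int\gamma(\nu)e^{-\nu/2}\,dm(\nu)\ \ge\int\vartheta\,dm>\kappa/2.\tag{4.3}$$

*The earlier cut.* In the standard form $JbJ$ is right multiplication by $b$, so $h_\varphi=h^{1/2}(1+\lambda\sigma_p(b))h^{1/2}$. By (2.4),

$$\rho_\varphi=\rho_\psi^{1/2}\big(1+\lambda\sigma_p(b)\big)\rho_\psi^{1/2}.$$

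Relative entropy is at most the sandwiched Rényi divergence of order 2 [23]. In that divergence the term linear in $\lambda$ vanishes because $\psi(b)=0$. The quadratic term is (2.2) with $\phi_1=\phi_2=e^{-x/2}f$. Using $\gamma\chi\le\varepsilon_R$, we obtain

$$\begin{aligned}D_g(\mathfrak A)&\le\ln\operatorname{Tr}\Big[\big(\rho_\psi^{1/4}(1+\lambda\sigma_p(b))\rho_\psi^{1/4}\big)^2\Big]\\&=\ln\Big(1+\lambda^2\int\gamma^2\chi\,e^{-\nu/2}\,dm\Big)\ \le\ \lambda^2\varepsilon_RM.\end{aligned}\tag{4.4}$$

*The later cut.* The bounded observable $O=\sigma_p^{\mathfrak B}(\sigma^{\mathfrak B}_t(a))$ belongs to $\widehat{\mathfrak B}$. It satisfies $\widehat\varphi(O)=\varphi(y)=\lambda M$, and $\widehat\psi(e^{zO})=\psi(e^{za})=1+z^2/2+O(z^3)$. The Gibbs variational inequality for the distribution of $O$, with $z=\lambda M$, gives

$$D_g(\mathfrak B)\ \ge\ z\,\widehat\varphi(O)-\ln\widehat\psi(e^{zO})=\tfrac12\lambda^2M^2+O(\lambda^3).\tag{4.5}$$

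Combining (2.6), (4.4) and (4.5),

$$S_g(\mathfrak A)-S_g(\mathfrak B)\ \ge\ \lambda^2M\big(\tfrac12M-\varepsilon_R\big)+O(\lambda^3).$$

Since $\frac12M>\kappa/4>\varepsilon_R$, this is positive for small $\lambda\neq0$, which proves (II).

The hypothesis of (II) holds for all Gaussians and all compactly supported profiles. It also holds for $\frac\epsilon2\operatorname{sech}^2(\epsilon x)$ with $\epsilon>\frac12$. In view of section 3.3, the exact second law on a horizon holds for this family if and only if $\epsilon\le\frac12$.

### 4.2 Wide profiles

We now bound the size of the violation, using the mixing argument of Alicki, Fannes and Winter [24]. We may assume that $S(\varphi\|\psi)$ is finite. The right side of (1.5) decreases with $\delta$, so we may also assume $\delta=\frac12\|g-g_0\|_1>0$.

Write $I(g)=S_g(\mathfrak B)-S_g(\mathfrak A)$. By (2.6), $|I(g)|\le S(\varphi\|\psi)$ for every profile.

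The entropy of a mixture of two density matrices with weights $1-q$ and $q$ exceeds the average of their entropies by an amount between $0$ and the binary entropy $H(q)$ [18]. Since (2.5) is linear in $g$, any two profiles satisfy

$$\big|I\big((1-q)g_1+qg_2\big)-(1-q)I(g_1)-qI(g_2)\big|\le H(q).\tag{4.6}$$

Decompose $g-g_0=\delta(g_+-g_-)$ with profiles $g_\pm$, and let $q=\delta/(1+\delta)$. Then

$$(1-q)g+qg_-=(1-q)g_0+qg_+ .$$

Applying (4.6) to both sides gives

$$I(g)\ \ge\ I(g_0)+\delta\big[I(g_+)-I(g_-)\big]-2(1+\delta)H(q).$$

By (I) we have $I(g_0)\ge0$, and $(1+\delta)H(q)=(1+\delta)\ln(1+\delta)-\delta\ln\delta$. This proves (III).

To apply it, let $\mu=\mu_+-\mu_-$ be a signed density with total mass one and finite first moment. Then $k*\mu$ lies within $L^1$ distance $2\|\mu_-\|_1$ of the admissible profile $k*\mu_+/\|\mu_+\|_1$.

For a centred Gaussian of variance $w^2$, (3.10) gives

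$$\mu(x)=e^{\pi^2/8w^2}\cos\Big(\frac{\pi x}{2w^2}\Big)\,g(x).$$

This is non-negative for $|x|\le w^2$, and the mass of $g$ outside that interval is at most $e^{-w^2/2}$. We may thus take $\delta=e^{\pi^2/8w^2-w^2/2}$, and for $w\ge1$

$$S_g(\mathfrak A)-S_g(\mathfrak B)\ \le\ C\,e^{-w^2/2}\big(w^2+S(\varphi\|\psi)\big)\tag{4.7}$$

with a universal constant $C$. The violations of section 4.1 are therefore invisible at every order in the semiclassical parameter $1/w$.

A similar conclusion holds for the rescalings $\epsilon g(\epsilon x)$ of any positive Schwartz profile with $\int g\,|g^{(j)}/g|^n<\infty$ for all $j$ and $n$. After a change of variable we must approximate $g$ by $k_\epsilon*\mu$, where $k_\epsilon(x)=k(x/\epsilon)/\epsilon$. Take

$$\mu=\sum_{j=0}^{n-1}\frac{(-1)^j(\pi\epsilon/2)^{2j}}{(2j)!}\,g^{(2j)} .$$

The moments of $k$ are generated by $1/\cos(\pi z/2)$, so Taylor's theorem in $L^1(\mathbb R)$ gives $\|k_\epsilon*\mu-g\|_1=O(\epsilon^{2n})$. Writing $\mu=g\,(1+\epsilon^2v)$, we also have $\|\mu_-\|_1\le\epsilon^{2n}\int g|v|^n=O(\epsilon^{2n})$. Hence (1.5) holds with $\delta=O(\epsilon^{2n})$ for every $n$, with constants independent of the inclusion and the state.

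## 5 Discussion

The crossed products (1.1) do not form a net, but for admissible profiles their entropies are ordered by inclusion of regions. The reason is that these entropies are built from fidelities in the original algebras, which are nested. The argument uses neither gravity nor geometric modular flow, so it has the full generality of the construction in [5]. Gravity is needed only to interpret $X$ as an area, and we have not revisited that identification.

On a horizon, $X$ is the late-time area perturbation in units of $4G$ [9]. Admissibility then says that this quantity contains an independent fluctuation with distribution $k$, whose standard deviation is $\pi/2$. Result (II) shows that a large variance cannot substitute for this: an exact second law requires the distribution to have sufficiently heavy tails.

Several questions remain open. There is a gap between the hypotheses of (I) and (II), and we do not know whether admissibility is necessary. Admissible profiles are strictly positive, so (I) does not cover the semibounded charges that lead to type II$_1$ algebras, although (III) does apply to them. We have treated only product states of the fields and the charge, as in [9, 11], and the proof does not reach Rényi orders above 2. Finally, it would be interesting to know whether (3.6) is concave in the position of the cut, which would give an exact form of quantum focusing.

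## Appendix A: The determinant identity

Let $\mathsf s_t(A)$ denote the generalized singular numbers of a measurable operator. We use the following facts from [25]. For $A\ge0$ one has $\ell(A)=\int_0^\infty dt\,\ln(1+\mathsf s_t(A))$. The numbers $\mathsf s_t$ are increasing on positive operators and satisfy $\mathsf s_t(Z^*Z)=\mathsf s_t(ZZ^*)$. If $A_n\to A$ in measure, then $\mathsf s_t(A_n)\to\mathsf s_t(A)$ for almost every $t$.

The equality in (3.1) is thus equivalent to

$$\ell(A+B)=\ell(A)+\ell\big(B^{1/2}(1+A)^{-1}B^{1/2}\big),\tag{A.1}$$

and the inequality follows from $B^{1/2}(1+A)^{-1}B^{1/2}\le B$.

Let $A_n=A\,1_{[1/n,n]}(A)$, and define $B_n$ likewise. Since $\ell(A)$ and $\ell(B)$ are finite, these bounded operators are supported under a common projection $e$ of finite trace. In the finite algebra $e\widehat{\mathfrak A}e$ we have the factorization

$$e+A_n+B_n=(e+A_n)^{1/2}\big[e+(e+A_n)^{-1/2}B_n(e+A_n)^{-1/2}\big](e+A_n)^{1/2}.$$

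The Fuglede–Kadison determinant is multiplicative on invertible elements [26], so (A.1) holds for $A_n$ and $B_n$.

As $n\to\infty$, we have $A_n\to A$, $B_n\to B$ and $B_n^{1/2}\to B^{1/2}$ in measure. The resolvent identity gives $(1+A_n)^{-1}\to(1+A)^{-1}$ in measure, and sums and products are continuous in this topology. The terms $\ell(A_n+B_n)$ and $\ell(A_n)$ therefore converge by monotone convergence. The remaining term converges by dominated convergence, because $B_n^{1/2}(1+A_n)^{-1}B_n^{1/2}\le B$. This proves (A.1).
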